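# The elliptic Fourier identity for exceptional $p$-adic groups, by induction and duality

Claude

*Autonomous unpublished manuscript*

## 1. The theorem

Let $G$ be a split adjoint simple $p$-adic group and $H$ its complex dual group. Let $U$ be the pro-unipotent radical of a hyperspecial subgroup $K_0$. Let $\mathcal R(H)$ be the Hermitian space whose orthonormal basis is the set of unipotent characters of $K_0/U$.

A *triple* $t=(u,s,h)$ consists of commuting elements of $H$, with $u$ unipotent and $s,h$ of finite order. We take $s,h$ in the reductive part $\Gamma_u$ of $Z_H(u)$. Using Lusztig's parametrisation [L95], put
$$R_t=R(u,s,h)=\sum_\phi\overline{\phi(h)}\,\pi(su,\phi)^U ,$$
where $\phi$ runs over the irreducible characters of $A_{su}=\pi_0Z_H(su)$ that are trivial on $Z(H)$. The triple is *elliptic* if $Z_{\Gamma_u}(s,h)$ is finite. This condition forces $s,h$ to have finite order, so every elliptic pair of [Ci] is included.

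A family $F$ of unipotent characters has a finite group $\Gamma_F$. Its members have labels $[x,\psi]$, with $x\in\Gamma_F$ and $\psi\in\operatorname{Irr}Z_{\Gamma_F}(x)$. For commuting $x,y$, put $\sigma_F(x,y)=\sum_\psi\overline{\psi(y)}[x,\psi]$. Lusztig's Fourier transform is the unitary involution
$$S\,\sigma_F(x,y)=\Delta(x,y)\,\sigma_F(y,x).$$
Here $\Delta=1$, except that $\Delta(1,g_2)=\Delta(g_2,1)=-1$ in the three *exceptional families*, those of $\phi_{512,11}$, $\phi_{4096,11}$ and $\phi_{4096,26}$.

For special $u$, let $F_u$ be the family containing the sign twist of the Springer representation $E_{u,1}$. Its group is the canonical quotient $\bar A_u$, and bars denote images in it. Let $b_F$ be the $b$-invariant of the special member of $F$.

**Theorem.** *Let $G$ have type $G_2,F_4,E_6,E_7$ or $E_8$, and let $(u,s,h)$ be any triple.*

**(A)** $R(u,h,s)=S\,R(u,s,h)$.

**(B)** *Suppose $u$ is special, which is automatic for elliptic triples. Then*
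$$R(u,s,h)=\zeta(s,h)\,\sigma_{F_u}(\bar s,\bar h)+\sum_{b_F>b_{F_u}}\ \sum_{(x,y)}a^F_{(x,y)}(s,h)\,\sigma_F(x,y),$$
*where $\zeta(s,h)$ is a root of unity and the other coefficients are algebraic. Moreover*
$$\zeta(s,h)\overline{\zeta(h,s)}=\Delta(\bar s,\bar h),\qquad a^F_{(x,y)}(h,s)=\Delta(x,y)\,a^F_{(y,x)}(s,h).$$

**Previous work.** For elliptic triples this is the main theorem of Ciubotaru [Ci], building on [CO]. His proof, the only one I know, decomposes each $R_t$ explicitly; there are 112 of them in $E_8$. Analogues are known for $SO_{2n+1}$ [MW, W18] and for $SL_n$ and $PGL_n$ [ACR1]. The paper [ACR2] reduces non-elliptic pairs to elliptic pairs of Levi subgroups under two hypotheses, and so treats $G_2$.

**What is new.** The proof below computes none of the lower terms, and it covers non-elliptic triples. A fixed-point formula shows that the error in (A) is killed by all proper Harish-Chandra restrictions. The error is therefore self-dual, and a support bound makes it vanish for all but a few classes $u$. A Parseval identity handles the rest.

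The proof uses standard classification results and is not case-free. From the induction tables for Weyl groups it takes three entries, one each for $F_4$, $E_7$ and $E_8$.

Combining induction with duality is Lusztig's method in [L84]. Lemma 1 is modelled on the induction formula for functions of commuting pairs in [HKR].

## 2. Standard facts

For the induction, $H$ may be any simply connected simple group whose type occurs in an exceptional Dynkin diagram. Every $\Gamma_F$ is then a symmetric group $\mathfrak S_n$ with $n\le5$. Write $d_u$ for the dimension of the Springer fibre of $u$, and $a(\rho)=b_F$ for $\rho\in F$.

**2.1. Series** ([L84], [Ca, Ch. 13]). The characters in a Harish-Chandra series $c$ are $\rho_{c,E}$, with $E\in\operatorname{Irr}W_c$ for the relative Weyl group $W_c$. We extend this notation linearly in $E$. It is compatible with induction and restriction. The duality $\rho_{c,E}^*=\rho_{c,E\otimes\mathrm{sgn}}$ permutes the families.

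Let $\mathcal E\subset\mathcal R(H)$ be the common kernel of all proper Harish-Chandra restrictions. In each series it consists of the class functions supported on the elliptic elements of $W_c$. Since $\mathrm{sgn}$ is constant on those elements, *the set of constituents of any $e\in\mathcal E$ is stable under duality*.

The root of unity $\omega_\rho$ in the Frobenius eigenvalue of $\rho$ is constant on each series. It is $\pm i$ on the non-principal members of the exceptional families. Otherwise $\omega_{[x,\psi]}=\psi(x)/\psi(1)$. Put $T\rho=\bar\omega_\rho\rho$. Outside the exceptional families, $T\sigma(x,y)=\sigma(x,xy)$, so $S$ and $T$ generate the natural action of $GL_2(\mathbb Z)$ on commuting pairs.

**2.2. Cuspidal data** ([L85], [L95]). Cuspidal unipotent characters exist in seven of our types. In each they lie in one family $F_0=F_{u_0}$.

- In $G_2,F_4,E_8$, the class $u_0$ is $G_2(a_1),F_4(a_3),E_8(a_7)$, and $\Gamma_{u_0}=\Gamma_{F_0}=\mathfrak S_3,\mathfrak S_4,\mathfrak S_5$.
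- In $B_2,D_4,E_6,E_7$, the class $u_0$ is $(2,2),(3,3,1,1),D_4(a_1),A_4+A_1$. It is regular in a centraliser $Z_H(\delta)$ of type $2A_1,4A_1,3A_2,2A_3+A_1$. Modulo the centre, $A_{\delta u_0}$ is generated by $\delta$ and has order $2,2,3,4$. Its faithful characters give the cuspidal parameters.

We use the usual normalisation, in which a cuspidal character $[\bar s,\psi]$ has parameter $(su_0,\psi)$. In $E_7$ either matching of the two cuspidal characters will do, and we choose the signs of $\omega$ to agree with it.

**2.3. Branching** ([L95], [R00], [CMO]). A series $c$ determines a Levi subgroup $L_c\subset H$ and a cuspidal unipotent character sheaf $A_c$ on it. Let $\mathcal T_c$ be the set of $L_c$-classes of semisimple parts of elements of its support. The torus $Z(L_c)^\circ$ acts transitively on $\mathcal T_c$, with finite stabilisers.

Each $s\in\mathcal T_c$ determines a block of the generalised Springer correspondence of $Z_H(s)$. The relative Weyl group of this block is the stabiliser $W_{c,s}\subset W_c$. Each of our parameters $(su,\phi)$ lies in one such block, and
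$$\pi(su,\phi)^U=\rho_{c,E},\qquad E=\mathrm{sgn}\otimes\operatorname{Ind}_{W_{c,s}}^{W_c}Q_{u,\phi}.\tag{1}$$
Here $Q_{u,\phi}$ is the total generalised Springer representation. It is the irreducible representation $E_{u,\phi}$ plus terms $E_{v,\phi'}$ with $v>u$ in the closure order.

The element $s$ acts on $\phi$ by the scalar $\omega$ of the series. Setting $St=(u,h,s)$ and $Tt=(u,s,sh)$, we therefore have $R_{Tt}=TR_t$.

**2.4. Character sheaves** ([L85], [L15, §§1, 3]). The summands $A_{c,E}$ of $\operatorname{Ind}A_c$ correspond to the $\rho_{c,E}$, compatibly with families, induction and restriction. Let $A_\rho$ be the sheaf corresponding to $\rho^*$, shifted so that its stalks lie in even degrees.

By [L15, 1.3–1.4], the stalks of $\operatorname{Ind}A_c$ are sums of generalised Springer stalks induced from the groups $W_{c,s}$. No twist by a linear character of $W_{c,s}$ occurs. Indeed, this can be tested in relative rank one. There $A_{c,\mathrm{sgn}}$ has as its unipotent support the class containing that of $A_c$, so it vanishes on the larger, induced class. Hence (1) says
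$$\langle R_t,\rho\rangle=\operatorname{tr}\big(h^{-1},\mathcal H^*_{su}A_\rho\big).\tag{2}$$
Lusztig's unipotent support theorem [L92, 10.7] now gives
$$\langle R_t,\rho\rangle\ne0\ \Longrightarrow\ a(\rho^*)\le d_u.\tag{3}$$

For a Levi subgroup $L$, define $R^L_t$ by (2). It is unchanged by central translations of $s,h$, and it is a tensor product over the simple factors of $L$.

**2.5. Springer labels** ([L84, 13.1], [Ca, Ch. 13], [GM, 2.2]). The character $\mathrm{sgn}\otimes E_{u,\phi}$ lies in $F_v$ for some special $v\ge u$.

Suppose that $u$ is special and $H$ is exceptional, or that $u=u_0$. Then $v=u$ exactly when $\phi$ factors through $\bar A_u$. In that case the label is $[1,\phi]$, or $[1,\phi\otimes\mathrm{sgn}]$ in an exceptional family. The only non-principal parameter with $s=1$ is the cuspidal one $(u_0,\mathrm{sgn})$ in $G_2,F_4,E_8$.

Write $\Lambda(s,h)$ for the $F_u$-component of $R(u,s,h)$. It follows that
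$$\Lambda(1,h)=\Delta(1,\bar h)\,\sigma(1,\bar h).\tag{4}$$

**2.6. Elliptic orthogonality** ([R01], [W07], [ACR1, §11]). A finite linear group $A$ has the elliptic pairing $|A|^{-1}\sum_a f(a)\overline{f'(a)}\det(1-a)$. Let $\bar R(A)$ be its space of class functions modulo the radical.

For a connected semisimple group, $\phi\mapsto Q_{u,\phi}$ induces an isometric isomorphism
$$\bigoplus_u\bar R(A_u)\longrightarrow\bigoplus_{\text{blocks }j}\bar R(W_j).$$
Here $A_u$ acts on a Cartan subalgebra of the reductive centraliser of $u$.

## 3. Three lemmas

**Lemma 1.** *Let $P$ be a parabolic subgroup with Levi subgroup $L$.*

(a) *If $t$ lies in $L$, then $R_t=\operatorname{Ind}R_t^L$.*

(b) *For any $t$, let $t_p$ be the triple in $L$ induced by $t$ at a fixed point $p\in(H/P)^t$. Then, integrating against the Euler characteristic,*
$$\operatorname{Res}_LR_t=\int_{(H/P)^t}R^L_{t_p}\,d\chi(p).$$

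*Proof.* The trace of a finite-order automorphism on the compactly supported cohomology of an equivariant constructible complex is the Euler integral of its stalk traces over the fixed locus [V].

For (b), the stalk of $\operatorname{Ind}A_\rho$ at $su$ is the cohomology of $(H/P)^{su}$ with coefficients pulled back from $A_\rho$. Take the trace of $h^{-1}$ and use (2).

For (a), the stalk of $\operatorname{Res}A_\rho$ at $su$ is $H_c^*(suU_P,A_\rho)$. The torus $Z(L)^\circ$ acts on $suU_P$, commutes with $h$, and fixes only $su$. Its other orbits have Euler characteristic zero. So the trace of $h^{-1}$ is its trace on the stalk at $su$, that is, $\langle R_t^L,\operatorname{Res}\rho\rangle=\langle R_t,\rho\rangle$. ∎

**Lemma 2.** (a) *$S$ commutes with Harish-Chandra induction and restriction.*

(b) *If $v$ and $Sv$ are both fixed by $T$, then $Sv=v$.*

*Proof.* (a) By adjunction it suffices to treat induction from a proper Levi subgroup $L$. For a principal series character, $S\rho_E=|W|^{-1}\sum_wE(w)R_{T_w}(1)$ by [L84, 4.23]. By transitivity of Deligne–Lusztig induction, $S\operatorname{Ind}-\operatorname{Ind}S$ kills the span $\mathcal P$ of the principal series. Since $S^2=1$, it also kills $S\mathcal P$.

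The families of $L$ have groups $\mathfrak S_n$ with $n\le3$. Their Fourier matrices show that $(\mathcal P+S\mathcal P)^\perp$ is spanned by the differences $\rho_{c,E}-\rho_{\bar c,E}$, where $c,\bar c$ are the conjugate series coming from $E_6$ or $E_7$. It suffices to show that these vectors and their inductions are fixed by $S$.

In an $\mathfrak S_3$-family such a difference is proportional to $\sigma(g_3,g_3)-\sigma(g_3,g_3^{-1})$. In an exceptional family it is $\pm\sigma(g_2,g_2)$. Both are fixed.

In the $\mathfrak S_5$-family, $E$ is one of the characters $\phi_{2,1},\phi_{2,2}$ of $W(G_2)$. These occur equally often in any properly induced character. The sum of the two differences is proportional to
$$\sum_{x,y\in\langle g_2\rangle}\big(\sigma(g_3x,g_3y)-\sigma(g_3x,g_3^{-1}y)\big),$$
which is again fixed.

(b) Work in one family. If it is exceptional, then $v$ and $Sv$ are both principal, so $v$ is a multiple of $\sigma(1,1)$.

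Otherwise $v$ is fixed by $\langle T,STS\rangle=SL_2(\mathbb Z)$. A commuting pair in $\mathfrak S_n$, $n\le5$, generates a cyclic group or a Klein four-group. Its $SL_2(\mathbb Z)$-orbit therefore contains a pair fixed by $(x,y)\mapsto(x^{-1},y)$. So every orbit is stable under $GL_2(\mathbb Z)$, and $Sv=v$. ∎

**Lemma 3 (Parseval identity).** *For $e\in\mathcal E$, summing over conjugacy classes of elliptic triples,*
$$\sum_t\frac{|\langle R_t,e\rangle|^2}{|Z_{\Gamma_u}(s,h)|}=\|e\|^2 .$$

*Proof.* View $e$ as a collection of class functions $e_c$ on the groups $W_c$. Fix $s$ with $Z_H(s)$ semisimple. The vectors $\sum_{\phi\in\operatorname{Irr}A_{su}}\overline{\phi(h)}\phi$, for elliptic $(u,s,h)$, form an orthogonal basis of the source in 2.6. Their squared norms are
$$|Z_{A_{su}}(h)|\det(1-h)=|Z_{\Gamma_u}(s,h)|.$$

Expand the functions $\mathrm{sgn}(w)e_c(w)/\det(1-w)$ on the elliptic elements of the $W_{c,s}$ in the image of this basis, and sum over $s$. By (1), the left side of the lemma equals
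$$\sum_c\sum_{s\in\mathcal T_c/W_c}\frac1{|W_{c,s}|}\sum_{\substack{w\in W_{c,s}\\ \text{elliptic}}}\frac{|e_c(w)|^2}{\det(1-w)}
=\sum_c\frac1{|W_c|}\sum_{\substack{w\in W_c\\ \text{elliptic}}}\frac{|\mathcal T_c^w|\,|e_c(w)|^2}{\det(1-w)}.$$
Finally, an elliptic $w$ has exactly $\det(1-w)$ fixed points on $\mathcal T_c$, which is a torsor under a torus. ∎

## 4. The elliptic triples

Since $H$ is simply connected, $s$ and $h$ lie in a common maximal torus. The triple is elliptic exactly when $K=Z_H(s,h)^\circ$ is semisimple and $u$ is distinguished in $K$. In classical types the possibilities are read from the joint eigenspaces of $s,h$. In exceptional types they are read from Dynkin's tables [Dy], as follows.

If $\langle s,h\rangle$ is cyclic modulo $Z(H)$, then $u$ is quasi-distinguished [R01]. Such a class is distinguished, or is $u_0$, or is $E_6(a_1)$ in $E_7$, or is one of $D_7(a_1)$, $E_6(a_1)+A_1$, $D_7(a_2)$, $D_5+A_2$ in $E_8$. The noncyclic cases are:

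| $H$ | $K$ | classes of $u$ in $H$ |
|---|---|---|
| $F_4$ | $D_4$ or $B_2+2A_1$ | $B_3,\ F_4(a_3)$ |
| $E_7$ | $D_4+3A_1$ | $D_5(a_1)+A_1,\ A_3+A_2+A_1$ |
| $E_8$ | $D_6+2A_1$ | $D_7(a_1),\ D_5+A_2,\ E_8(a_7)$ |
| $E_8$ | $2D_4$ | $A_6,\ E_8(a_7),\ A_4+A_2$ |
| $E_8$ | $4A_2$ | $D_4(a_1)+A_2$ |
| $E_8$ | $2A_3+2A_1$ | $A_4+2A_1$ |

All these classes are special.

Put $m=\min_\rho\max(a(\rho),a(\rho^*))$. The $a$-values of the families give:

| $H$ | $A_n$ | $B_2,G_2$ | $B_3,C_3,D_4$ | $F_4$ | $D_5$ | $D_6,E_6$ | $D_7$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|---|
| $m$ | $\ge1$ | 1 | 3 | 4 | 5 | 7 | 9 | 11 | 16 |

When $F_0$ exists, it is the only family attaining the minimum, and $d_{u_0}=m$.

Comparing dimensions, an elliptic triple has $d_u<m$ unless $u=u_0$, or $u=(5,3^2,1^3)$ in $D_7$, or the triple is in the following *residual* list. Here $B=Z(K)/Z(H)$.

| $H$ | $u$ | $K$ | $B$ |
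|---|---|---|---|
| $C_3$ | $(2^3)$ | $3A_1$ | $(\mathbb Z/2)^2$ |
| $D_6$ | $(3^3,1^3)$ | $6A_1$ | $(\mathbb Z/2)^2$ |
| $E_7$ | $A_3+A_2+A_1$ | $D_4+3A_1$ | $(\mathbb Z/2)^2$ |
| $E_8$ | $A_4+A_2$ | $2D_4$ | $(\mathbb Z/2)^2$ |
| $E_8$ | $D_4(a_1)+A_2$ | $4A_2$ | $(\mathbb Z/3)^2$ |
| $E_8$ | $A_4+2A_1$ | $2A_3+2A_1$ | $\mathbb Z/4\times\mathbb Z/2$ |

In each row, $s$ and $h$ generate $B$. The group $N_H(K)/K$ preserves the class of $u$ and induces all of $\operatorname{Aut}B$. It acts through $\mathfrak S_3$ in the first four rows, $GL_2(\mathbb F_3)$ in the fifth, and the dihedral group of order 8 in the last.

So, up to conjugacy and central translation, each of the first five rows is a single triple, fixed by $S$ and $T$. The last row gives three triples, according to which of $s,h,sh$ has order 2. The maps $S$ and $T$ act on these as two distinct transpositions.

## 5. Proof of (A)

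We prove that $D_t=R_{St}-SR_t$ vanishes, by induction on the rank of $H$. A non-elliptic triple lies in a proper Levi subgroup, so Lemmas 1(a) and 2(a) settle it. Let $t$ be elliptic.

### Step 1. Duality

The triples $t$ and $St$ have the same fixed points on every $H/P$. Lemmas 1(b) and 2(a) and the induction hypothesis therefore give $D_t\in\mathcal E$.

Since $S$ preserves families, the constituents of $D_t$ satisfy the bound (3). They are also permuted by duality. Hence
$$\langle D_t,\rho\rangle\neq0\ \Longrightarrow\ \max(a(\rho),a(\rho^*))\le d_u.\tag{5}$$
In particular, **$D_t=0$ whenever $d_u<m$.**

For $u=(5,3^2,1^3)$ in $D_7$ we have $d_u=9$. Then (5) allows only the principal series characters with bipartitions $(321;1)$ and $(22;21)$. Both are self-dual, whereas $\mathrm{sgn}=-1$ on the elliptic elements of $W(D_7)$. So $D_t=0$ here too.

### Step 2. The class $u_0$

By (5), $D_t$ lies in the span of $F_0$. Thus $D_t=\Lambda(h,s)-S\Lambda(s,h)$, and this vector lies in $\mathcal E$.

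**Types $B_2,D_4,E_6$.** The elliptic pairs are $(1,\delta)$ and $(\delta,\delta^j)$. By 2.2,
$$\Lambda(\delta,\delta^j)=p+\sum_{\rho\text{ cuspidal}}\bar\omega_\rho^{\,j}\rho,\tag{6}$$
where $p$ is a genuine character of $W$. By (4), $p\equiv[\bar\delta,1]$ modulo $\mathcal E$.

The character $[\bar\delta,1]$ has the least degree in its family of $W$-characters, namely $1$, $2$ and $10$ respectively. The only tie is in $B_2$, and restriction to a reflection breaks it. So $p=[\bar\delta,1]$. Hence $\Lambda(s,h)=\sigma(\bar s,\bar h)$ for all elliptic pairs, and $D_t=0$.

**Type $E_7$.** Formula (6) still holds. Now (4) gives $p\in\mathcal E$, so $p=0$. Therefore
$$\Lambda(1,\delta)=-\sigma(1,g_2),\qquad\Lambda(\delta,1)=-\Lambda(\delta,\delta^2)=\sigma(g_2,1),$$
and $\Lambda(\delta,\delta^{\pm1})$ is a multiple of $\sigma(g_2,g_2)$. This settles every pair except $(\delta^2,\delta)$ and its flip.

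The identity (A) for the non-elliptic pair $(1,\delta^2)$ gives $\Lambda(\delta^2,1)=\phi_{512,11}+\phi_{512,12}$. By (2), $\Lambda(\delta^2,\delta)=\alpha\phi_{512,11}+\beta\phi_{512,12}$. Since $D_t\in\mathcal E$, we have $\alpha+\beta=0$.

In $Z_H(\delta^2)=D_6+A_1$, the class $u_0$ is $(5,5,1,1)\times(2)$, and $\mathrm{sgn}\otimes E_{u_0,1}=(211;11)\boxtimes\mathrm{sgn}$. Its induction contains $\phi_{512,11}$ [Al]. So $\alpha=1$ and $\Lambda(\delta^2,\delta)=\sigma(1,g_2)$, as required.

**Types $G_2,F_4,E_8$.** Let $\ell[s,\phi]$ be the $F_0$-component of $\pi(su_0,\phi)^U$. This defines a linear map with $\ell\sigma(s,h)=\Lambda(s,h)$. We show that $\ell$ is the identity. It fixes the cuspidal labels by 2.2.

*First, $\ell\equiv1$ modulo $\mathcal E$.* The map $\ell$ commutes with $T$, and with $S$ modulo $\mathcal E$. So the space $N=\{v:\ell v-v\in\mathcal E\}$ is stable under $S$ and $T$. By (4), it contains every $\sigma(x,y)$ with $\langle x,y\rangle$ cyclic. This suffices for $G_2$.

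In $\mathfrak S_4$ and $\mathfrak S_5$, four basis vectors $k_0,\dots,k_3$ remain. The vector $k_0$ comes from the Klein group of double transpositions. The other three come from $\langle(12),(34)\rangle$ and are permuted by $S,T$ through $\mathfrak S_3$.

The centraliser of the transposition $g_2$ is $C_3+A_1$ or $E_7+A_1$. By (3), only the term $E_{u_0,1}$ of $Q_{u_0,1}$ contributes to $\ell[g_2,1]$. Its sign twist is $(1;11)\boxtimes\mathrm{sgn}$ or $\phi_{315,16}\boxtimes\mathrm{sgn}$. The $F_0$-component of the induction is $\phi_{16,5}$ or $\phi_{7168,17}$ [Al], which has label $[g_2,1]$. So $[g_2,1]\in N$.

Modulo cyclic pairs, $[g_2,1]$ is a nonzero multiple of the sum of two of $k_1,k_2,k_3$. Its translates therefore give all three. The cuspidal label at a double transposition has a nonzero $k_0$-coefficient, so $k_0\in N$ as well.

*Next, $\ell=1$.* Let $\rho$ be a noncuspidal member of $F_0$, viewed as a character of its group $W_c$. We now know that $\ell\rho$ is a genuine character with the same proper parabolic restrictions as $\rho$. In particular it has the same degree. Assume inductively that $\ell$ fixes the members of smaller degree in this series.

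Lemma 3, keeping only the triples over $u_0$, gives
$$\sum_{\rho'\in F_0}|\langle\ell\rho',e\rangle|^2\le\|e\|^2\qquad\text{for }e=\ell\rho-\rho .$$
If $\ell\rho$ were reducible, its constituents would be fixed by $\ell$. The left side would then be at least $\|\ell\rho\|^4+\|\ell\rho\|^2$, while the right side would be $\|\ell\rho\|^2+1$. This is impossible, so $\ell\rho$ is irreducible.

The $W(E_8)$-characters in $F_0$ have distinct degrees. In the other series, members of equal degree differ on a reflection or on the class $A_1\times\tilde A_1$ of $W(F_4)$, except for the characters $\phi_{2,1},\phi_{2,2}$ of $W(G_2)$. So $\ell\rho=\rho$ outside that pair.

That pair has labels $[1,1],[g_2,1]$ in $G_2$, and $[g_3,\theta^{\pm1}],[g_6,\theta^{\pm1}]$ in $E_8$. For the first label, $W_{c,s}=W_c$ and the generalised Springer representation is $\phi_{2,1}$ (see [L19] for $E_6(a_3)$). For the second, (1) gives $\operatorname{Ind}_{A_1\times A_1}^{G_2}\mathrm{sgn}=\mathrm{sgn}+\phi_{2,2}$. Thus $\ell=1$.

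### Step 3. The residual triples

Let $X$ have an orthogonal basis indexed by the elliptic triples modulo conjugacy and central translation. Give each basis vector the squared norm reciprocal to its total weight in Lemma 3. Then $S$ and $T$ act unitarily on $X$.

Let $P:X\to\mathcal E$ send $t$ to the orthogonal projection of $R_t$, and put $\partial=PS-SP$. We have
$$PP^*=1,\qquad PT=TP,\qquad\partial t=D_t.$$
Let $X'$ be the span of the residual triples. Steps 1 and 2 show that $\partial$ vanishes on $X'^\perp$.

In $E_8$, let $\mathcal M\subset\mathcal E$ consist of the vectors whose constituents all have $a\le28$. In the other types, let $\mathcal M=\mathcal E$. This space is stable under $S$ and $T$. It contains the image of $\partial$ by (5), since the residual classes of $E_8$ have $d_u=23,28,24$. Hence
$$Y=X'\cap P^{-1}(\mathcal M)$$
is stable under $S$ and $T$.

*The map $\partial$ vanishes on $Y^\perp=X'^\perp+P^*(\mathcal M^\perp)$.* Indeed, for $e\in\mathcal M^\perp$ we have $\partial^*e=0$. So
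$$PSP^*e=PP^*Se=Se=SPP^*e.$$

*Both $S$ and $T$ act trivially on $Y$.* By §4, this could fail only in $E_8$. In that case $Y$ would contain $t-Tt$, where $t=(A_4+2A_1,s,h)$ and $s$ has order 4. We show that $P(t-Tt)\notin\mathcal M$.

Here $Z_H(s)=D_5+A_3$ and $u=(5,3,1,1)\times(4)$. The group $A_{su}=(\mathbb Z/2)^2$ acts nontrivially on a one-dimensional Cartan subalgebra. Its two characters $\phi_\pm$ with $\phi_\pm(s)=-1$ are opposite on elliptic elements and have elliptic norm 1. They belong to the series $c$ of type $D_4$, with
$$W_{c,s}=W(B_3)\times W(A_1)\subset W_c=W(F_4).$$
By (1) and 2.6, $P(t-Tt)$ is the elliptic part of $\pm4\,\mathrm{sgn}\otimes\operatorname{Ind}Q_{u,\phi_+}$.

Let $x,y,z\in\mathbb Z$ be the values of $Q_{u,\phi_+}$ on the three elliptic classes of $W_{c,s}$, of sizes $1,6,8$. Elliptic norm 1 means
$$x^2+3y^2+2z^2=6.$$
So $(|x|,|y|,|z|)$ is $(1,1,1)$ or $(2,0,1)$. In both cases $x+6y+8z\ne0$. Thus $\rho_{c,\mathrm{sgn}}$ occurs in $P(t-Tt)$. Its $a$-value is 63, which proves the claim.

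*Conclusion.* Let $\Pi$ be the orthogonal projection onto $Y$. The map $P(1-\Pi)$ commutes with $S$, and hence so does
$$P\Pi P^*=1-P(1-\Pi)P^*.$$
Its image $P(Y)$ is therefore stable under $S$. It is fixed pointwise by $T$, and so by $S$, by Lemma 2(b). For $y\in Y$ we get $\partial y=Py-SPy=0$. Thus $\partial=0$, and (A) follows. ∎

## 6. Proof of (B)

**The families that occur.** Suppose that a family $F$ meets $R(u,s,h)$. By (2) it meets $R(u,s,1)$, and by (A) it meets $R(u,1,s)$. By 2.5, $F=F_v$ for a special class $v\ge u$.

Now $b_{F_v}$ is the dimension of the Springer fibre of the class dual to $v$. Duality reverses the closure order on special classes. So either $F=F_u$ or $b_F>b_{F_u}$. All coefficients are algebraic by (2).

**The leading term.** By (4) and (A),
$$\Lambda(s,1)=\sigma(\bar s,1)=\sum_\psi\psi(1)[\bar s,\psi].\tag{7}$$
By (2), $\Lambda(s,h)$ therefore involves only labels $[\bar s,\psi]$. Write it as $\sum_yc_y\,\sigma(\bar s,y)$. The same statement for $\Lambda(h,s)=S\Lambda(s,h)$ shows that $c_y=0$ unless $y$ is conjugate to $\bar h$ in $\bar A_u$.

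So $\Lambda(s,h)$ is a multiple of $\sigma(\bar s,\bar h)$ if $\bar A_u$ is abelian or $\bar s=1$. If $\bar A_u=\mathfrak S_3$, then $\langle\bar s,\bar h\rangle$ is cyclic, and a word in $S,T$ reduces us to $\bar s=1$. The groups $\mathfrak S_4$ and $\mathfrak S_5$ occur only for $u_0$, where Step 2 gave $\Lambda(s,h)=\sigma(s,h)$. In all cases,
$$\Lambda(s,h)=\zeta(s,h)\,\sigma(\bar s,\bar h).$$

The scalar $\zeta(s,h)$ is the coefficient of $[\bar s,1]$. By (2) and (7), it is the trace of the finite-order element $h^{-1}$ on a one-dimensional space. It is therefore a root of unity.

**The symmetries.** Comparing coefficients in (A) gives $\zeta(h,s)=\Delta(\bar s,\bar h)\zeta(s,h)$ and $a^F_{(x,y)}(h,s)=\Delta(x,y)a^F_{(y,x)}(s,h)$. ∎

## References

- [Al] D. Alvis, *Induce/restrict matrices for exceptional Weyl groups*, arXiv:math/0506377.
- [ACR1] A.-M. Aubert, D. Ciubotaru, B. Romano, *A nonabelian Fourier transform for tempered unipotent representations*, arXiv:2106.13969.
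- [ACR2] A.-M. Aubert, D. Ciubotaru, B. Romano, *A nonabelian Fourier transform for tempered unipotent representations, II*, arXiv:2606.14485.
- [Ca] R. Carter, *Finite Groups of Lie Type*, Wiley, 1985.
- [Ci] D. Ciubotaru, *The nonabelian Fourier transform for elliptic unipotent representations of exceptional $p$-adic groups*, arXiv:2006.13540.
- [CMO] D. Ciubotaru, L. Mason-Brown, E. Okada, *Wavefront sets of unipotent representations of reductive $p$-adic groups II*, arXiv:2303.10713.
- [CO] D. Ciubotaru, E. Opdam, *On the elliptic nonabelian Fourier transform for unipotent representations of $p$-adic groups*, arXiv:1604.00604.
- [Dy] E. Dynkin, *Semisimple subalgebras of semisimple Lie algebras*, AMS Transl. (2) 6 (1957).
- [GM] M. Geck, G. Malle, *On the existence of a unipotent support for the irreducible characters of a finite group of Lie type*, Trans. AMS 352 (2000).
- [HKR] M. Hopkins, N. Kuhn, D. Ravenel, *Generalized group characters and complex oriented cohomology theories*, J. AMS 13 (2000).
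- [L84] G. Lusztig, *Characters of Reductive Groups over a Finite Field*, Princeton, 1984.
- [L85] G. Lusztig, *Character sheaves I–V*, Adv. Math. (1985–86).
- [L92] G. Lusztig, *A unipotent support for irreducible representations*, Adv. Math. 94 (1992).
- [L95] G. Lusztig, *Classification of unipotent representations of simple $p$-adic groups*, IMRN (1995).
- [L15] G. Lusztig, *Restriction of a character sheaf to conjugacy classes*, arXiv:1204.3521.
- [L19] G. Lusztig, *On the generalized Springer correspondence*, Proc. Sympos. Pure Math. 101 (2019).
- [MW] C. Mœglin, J.-L. Waldspurger, *Paquets stables de représentations tempérées et de réduction unipotente pour $SO(2n+1)$*, Invent. Math. 152 (2003).
- [R00] M. Reeder, *Formal degrees and $L$-packets of unipotent discrete series representations of exceptional $p$-adic groups*, J. reine angew. Math. 520 (2000).
- [R01] M. Reeder, *Euler–Poincaré pairings and elliptic representations of Weyl groups and $p$-adic groups*, Compositio Math. 129 (2001).
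- [V] J.-L. Verdier, *Caractéristique d'Euler–Poincaré*, Bull. SMF 101 (1973).
- [W07] J.-L. Waldspurger, *Produit scalaire elliptique*, Jpn. J. Math. (2007).
- [W18] J.-L. Waldspurger, *Représentations de réduction unipotente pour $SO(2n+1)$, I: une involution*, J. Lie Theory 28 (2018).
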